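# Depth, regularity and the Cohen–Macaulay property of alternating sign matrix varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give formulas for the depth and Castelnuovo–Mumford regularity of every alternating sign matrix (ASM) variety. We show that the variety is Cohen–Macaulay exactly when the poset of permutations above the ASM is, and deduce the direct sum conjecture of Axelrod-Freed, Hao, Kendall, Klein and Luo. Our main result is a universality theorem: the depth and regularity of ASM varieties detect the lowest and highest nonzero homology groups of an arbitrary simplicial complex. Consequently both invariants can depend on the characteristic in every way that semicontinuity allows, and computing either is PSPACE-complete. The corresponding problem for codimension is NP-complete.

## 1. Introduction

Fix a field $k$ and let $S=k[z_{ij}:1\le i,j\le n]$. For an $n\times n$ ASM $A$, let $r_A(i,j)$ be the sum of its northwest $i\times j$ submatrix. The ideal $I_A$ is generated by the $(r_A(i,j)+1)$-minors of the northwest $i\times j$ submatrices of $(z_{ij})$. Put $R_A=S/I_A$ and $X_A=\operatorname{Spec}R_A$. These *ASM varieties* are the intersections of matrix Schubert varieties [W].

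For a permutation $w$, the basic invariants are independent of $k$ and easy to compute. Fulton [F] proved that $R_w$ is a Cohen–Macaulay domain of codimension $\ell(w)$. Pechenik, Speyer and Weigandt [PSW] proved
$$\operatorname{reg}R_w=\operatorname{raj}(w)-\ell(w),\qquad \operatorname{raj}(w)=\sum_{i=1}^n\bigl(n-i+1-L_i(w)\bigr),\tag{1}$$
where $L_i(w)$ is the greatest length of an increasing subsequence starting at $w(i)$. Escobar, Klein and Weigandt [EKW] set the goal of reading the invariants of $X_A$ from $A$ "with the same ease".

### Previous results

- Weigandt [W] proved that $I_A=\bigcap_{w\in U_A}I_w$, where $U_A=\{w\in S_n:r_w\le r_A\}$. So $\operatorname{codim}X_A$ is the least length in $U_A$.
- In [EKW] the codimension is shown to equal the length of a shortest weak order chain from $A$ to the identity.
- Defant [D] proved the conjecture of [EKW] that $X_A$ is Cohen–Macaulay if all these chains have the same length. He records the characterization of Cohen–Macaulay ASM varieties as open.
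- Axelrod-Freed, Hao, Kendall, Klein and Luo [AHKKL] conjectured that $X_{A\oplus B}$ is Cohen–Macaulay if and only if $X_A$ and $X_B$ are. They proved one direction and the additivity of codimension. The other direction was open even for $1\oplus A$.

I know of no previous general formula for the depth or regularity of $R_A$, and no hardness result for these invariants or for codimension.

### Results

Order $S_n$ by Bruhat order, so that $u\le w$ means $r_u\ge r_w$. A *filter* is an upward closed subset. For a nonempty filter $U$, put $I_U=\bigcap_{w\in U}I_w$ and $R_U=S/I_U$. These are the coordinate rings of all unions of matrix Schubert varieties.

We identify posets with their order complexes and take cohomology with coefficients in $k$, with $\tilde H^{-1}(\varnothing)=k$. Define
$$h^i(U,v)=\dim_k\tilde H^{\ell(v)-i-1}(U_{<v})\qquad(v\in U),$$
and $h^i(U,v)=0$ for $v\notin U$. Write $\operatorname{pd}=n^2-\operatorname{depth}$ for projective dimension over $S$.

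**Theorem 1 (formulas).** For every nonempty filter $U$,
$$\operatorname{pd}R_U=\max\{i:h^i(U,v)\ne0\text{ for some }v\},$$
$$\operatorname{reg}R_U=\max\{\operatorname{raj}(v)-i:h^i(U,v)\ne0\}.$$
The ring $R_U$ is Cohen–Macaulay if and only if $U$ is a Cohen–Macaulay poset over $k$.

**Theorem 2 (direct sums and weak order).**

1. $\operatorname{pd}R_{A\oplus B}=\operatorname{pd}R_A+\operatorname{pd}R_B$. Hence $X_{A\oplus B}$ is Cohen–Macaulay if and only if $X_A$ and $X_B$ are.
2. $\operatorname{pd}R_A$ is at most the length of a longest weak order chain from $A$ to the identity.

Part 1 proves the conjecture of [AHKKL]. Part 2 contains Defant's theorem.

**Theorem 3 (universality).** Let $\Delta$ be a finite simplicial complex with at least one vertex, given by its facets. One can construct in polynomial time ASMs $A,A'$ and integers $c_1,c_2$ such that, for every field $k$ with $\tilde H^*(\Delta;k)\ne0$,
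$$\operatorname{depth}R_A=c_1+\min\{j:\tilde H^j(\Delta;k)\ne0\},$$
$$\operatorname{reg}R_{A'}=c_2+\max\{j:\tilde H^j(\Delta;k)\ne0\}.$$
If $\tilde H^*(\Delta;k)=0$, then $\operatorname{depth}R_A>c_1+\dim\Delta$ and $\operatorname{reg}R_{A'}<c_2$.

**Corollary 4.** Let $f$ be any finitely supported function from the primes to $\mathbb Z_{\ge0}$. There are ASMs $A,A'$ such that, for every prime $p$, passing from characteristic $0$ to characteristic $p$ lowers $\operatorname{depth}R_A$ by exactly $f(p)$ and raises $\operatorname{reg}R_{A'}$ by exactly $f(p)$.

By Theorem 1 and universal coefficients, no other behaviour is possible.

**Theorem 5 (complexity).** Fix any field $k$. The input is an ASM $A$ and an integer $t$.

1. Deciding whether $\operatorname{depth}R_A=t$ is PSPACE-complete, as is deciding whether $\operatorname{reg}R_A=t$.
2. Deciding whether $\operatorname{codim}X_A\le t$ is NP-complete.
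3. Computing $\deg X_A$ is NP-hard under Turing reductions.

So, unless $\mathrm P=\mathrm{NP}$, none of the three invariants singled out in [EKW] (codimension, degree and regularity) can be read efficiently from $A$. For regularity, even a rule maximizing an efficiently computable statistic over efficiently recognizable objects of polynomial size would imply $\mathrm{PSPACE}=\mathrm P^{\mathrm{NP}}$.

Theorem 1 applies the method of Brun, Bruns and Römer [BBR] to Bruhat order. The main new construction is in Section 5. We leave open whether the Cohen–Macaulay property of $X_A$ itself can depend on the characteristic, and how hard it is to decide.

## 2. Preliminaries

The *points* of $w$ are the matrix positions $(i,w(i))$. We call the arguments of rank functions *nodes*.

Suppose $w$ has points $(i,j')$ and $(i',j)$ with $i<i'$ and $j<j'$. *Exchanging* them for $(i,j)$ and $(i',j')$ adds $1$ to $r_w$ on the nodes $[i,i')\times[j,j')$. The Bruhat covers are the exchanges whose rectangle contains no other point.

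**Lemma 2.1.** A nonempty set of permutations defined by inequalities $r_w(p)\le b_p$, at some nodes $p=(p_1,p_2)$, equals $U_A$ for an ASM $A$ computable in polynomial time.

*Proof.* Put
$$r(i,j)=\min\Bigl(i,\ j,\ \min_p\bigl[b_p+(i-p_1)_++(j-p_2)_+\bigr]\Bigr).$$
The given inequalities are equivalent to $r_w\le r$. The increments of $r$ are $0$ or $1$. Since some permutation satisfies $r_w\le r$, the boundary values of $r$ are those of a permutation. Hence $r$ is the rank function of an ASM. ∎

The next lemma is immediate from Quillen's fibre lemma [Q].

**Lemma 2.2.** Let $M\subseteq U$, and suppose that $M_{\le w}$ is contractible for every $w\in U$. Then $U_{<v}\simeq M_{<v}$ for all $v\in U$. In particular, $h^i(U,v)=0$ for $v\notin M$.

Every open Bruhat interval $(u,v)$ is a sphere of dimension $\ell(v)-\ell(u)-2$. Thus $S_n$ is the face poset of a regular CW complex, with the identity $e$ as the empty cell [Bj; BB, §2.7].

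For a convex subset $Y\subseteq S_n$, let $C(Y)$ be the subquotient of the augmented cellular chain complex spanned by $Y$, with $w$ placed in degree $\ell(w)$. If $Y'$ is downward closed in $Y$, there is an exact sequence
$$0\to C(Y')\to C(Y)\to C(Y\setminus Y')\to0.\tag{2}$$

**Lemma 2.3.** For every filter $U$, we have $h^i(U,v)=\dim H_i(C(U_{\le v}))$.

*Proof.* The cases $v\notin U$ and $e\in U$ are immediate. Otherwise let $L=[e,v)\setminus U$, a subcomplex of the $(\ell(v)-2)$-sphere $[e,v)$. Since $C([e,v])$ is acyclic, (2) gives $H_i(C(U_{\le v}))\cong\tilde H_{i-2}(L)$. The complement of $L$ in the sphere deformation retracts onto the order complex of $U_{<v}$. Now apply Alexander duality. ∎

Write $\operatorname{Ind}G$ for the complex of independent sets of a graph $G$. The nerve lemma gives the following fact.

(∗) The union of the stars in $\operatorname{Ind}G$ of the vertices of a nonempty independent set is contractible.

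For a complex $\Delta$, let $G_\Delta$ be the bipartite graph on its vertices and facets in which $x$ is adjacent to $F$ when $x\notin F$. Then, as in [NR],
$$\operatorname{Ind}G_\Delta\simeq\Sigma\Delta.\tag{3}$$
Indeed, $\operatorname{Ind}G_\Delta$ is covered by the full simplex on the vertex side and the union of the stars of the facet side. Both are contractible, and their intersection is $\Delta$.

## 3. Proof of Theorem 1

Let $\mathfrak m$ be the homogeneous maximal ideal of $S$. We prove the following isomorphism of graded vector spaces:
$$H_{\mathfrak m}^{n^2-i}(R_U)\cong\bigoplus_{v\in U}H_{\mathfrak m}^{n^2-\ell(v)}(R_v)^{\oplus h^i(U,v)}.\tag{4}$$

For a covariant diagram $F$ on $U$, the derived limit is computed by the complex
$$D^p(U,F)=\bigoplus_{u_0<\dots<u_p}F(u_p).$$
Take $F(w)=R_w$, with the natural surjections. We claim that $D^\bullet(U,F)$ resolves $R_U$.

If $U$ has a least element, inserting that element into chains gives a contracting homotopy. Otherwise write $U=V\cup V'$ with $V,V'$ smaller nonempty filters. Intersections of unions of matrix Schubert varieties are reduced, and $I_V+I_{V'}=I_{V\cap V'}$ [K, §7.2; EKW, §5.2]. Hence
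$$0\to R_U\to R_V\oplus R_{V'}\to R_{V\cap V'}\to0$$
is exact. Every chain of $U$ lies in $V$ or $V'$, so the complexes $D^\bullet$ form a compatible short exact sequence. The claim follows by induction on $|U|$.

Tensor $F$ with the Čech complex on the variables and fix an internal degree $d$. This gives a bounded complex $K$ of diagrams of vector spaces whose derived limit computes $H^*_{\mathfrak m}(R_U)_d$.

Let $E_w$ be the diagram that is $k$ at $w$ and zero elsewhere. Each $R_w$ is Cohen–Macaulay, so the cohomology diagram $\mathcal H^q$ of $K$ is supported on the antichain $\ell(w)=n^2-q$. Therefore
$$\mathcal H^q=\bigoplus_{\ell(w)=n^2-q}E_w\otimes H^q_{\mathfrak m}(R_w)_d.$$

For $u\ne v$, the group $\operatorname{Ext}^p(E_u,E_v)$ is $\tilde H^{p-2}((u,v))$ if $u<v$, and is zero otherwise [C]. Since Bruhat intervals are spheres, it vanishes unless $p=\ell(v)-\ell(u)$. Thus
$$\operatorname{Ext}^{q-q'+1}(\mathcal H^q,\mathcal H^{q'})=0\qquad(q'<q).$$
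So the truncation triangles of $K$ split successively, and $K\cong\bigoplus_q\mathcal H^q[-q]$ in the derived category. Finally,
$$H^p(D^\bullet(U,E_v))=H^p(U_{\le v},U_{<v})=\tilde H^{p-1}(U_{<v}).$$
This proves (4).

The formula for $\operatorname{pd}$ follows at once. By (1), the top nonzero degree of $H_{\mathfrak m}^{n^2-\ell(v)}(R_v)$ is $\operatorname{raj}(v)-n^2$. This gives the formula for regularity.

Let $c$ be the least length in $U$. Then $R_U$ is Cohen–Macaulay exactly when
$$\tilde H^j(U_{<v})=0\quad\text{for all }v\in U\text{ and }j<\ell(v)-c-1.$$
For minimal $v$, this says that $U$ is pure. Given purity, it says that each $U_{<v}$ has homology only in its top dimension. Since $U$ has a greatest element and its intervals $(u,v)$ are spheres, this is the Cohen–Macaulay condition on $U$. ∎

**Example.** Let $I_A=(z_{11},z_{21},z_{12}z_{31},z_{22}z_{31})=I_{2341}\cap I_{3412}$. Apply Lemma 2.2 with $M=\{2341,3412,3421\}$. The nonzero numbers are
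$$h^3(U_A,2341)=h^4(U_A,3412)=h^4(U_A,3421)=1.$$
The values of $\operatorname{raj}$ are $3,4,5$, so $\operatorname{pd}R_A=4$ and $\operatorname{reg}R_A=1$.

## 4. Proof of Theorem 2

**Part 1.** Let $A,B$ have sizes $m,n$, and put $U=U_{A\oplus B}$. The function $r_A$ is the minimum of the functions $r_x$ over permutations $x$ with $r_x\ge r_A$ [EKW, §2]. Also
$$r_{A\oplus B}=\min(r_{A\oplus e},r_{e\oplus B}).$$
Hence $U$ is the set of common upper bounds of a subset of $S_m\times S_n$.

Below any $w$ there is a greatest element of the parabolic subgroup $S_m\times S_n$ [BFL]. If $w\in U$, that element therefore lies in $U$. So Lemma 2.2 applies with $M=U_A\times U_B$.

The poset $M_{<(x,y)}$ is homotopy equivalent to the join of $(U_A)_{<x}$ and $(U_B)_{<y}$ [Q]. Thus
$$h^i(U,x\oplus y)=\sum_{a+b=i}h^a(U_A,x)\,h^b(U_B,y),\tag{5}$$
and all other $h^i(U,v)$ vanish. By Theorem 1, projective dimension is additive. Codimension is also additive, since the minimal elements of $U$ lie in $M$. As $\operatorname{pd}\ge\operatorname{codim}$ always, the Cohen–Macaulay statement follows.

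**Part 2.** For a simple reflection $s$, the filter $U_{\pi_sA}$ of the weak order operator $\pi_s$ is generated by the elements $\min(w,ws)$ with $w\in U_A$ [EKW, §3.2]. By the lifting property, $U_{\pi_sA}=U_A\cup U_As$. A weak order chain is a sequence of steps $A\mapsto\pi_sA\ne A$.

Let $A\ne e$, $U=U_A$ and $i=\operatorname{pd}R_A>0$. It suffices to find a step that lowers $\operatorname{pd}$ by at most one. Choose $v$ minimal with $h^i(U,v)\ne0$. Then $v\ne e$. Choose $s$ with $vs<v$, and put $V=U\cup Us$.

Apply Lemma 2.2 to $M=\{w\in V:w<ws\}$. The greatest element of $M_{\le w}$ is $\min(w,ws)$, so $C(V_{\le v})$ is acyclic. Every $w\in V\setminus U$ satisfies $w<ws$, so the lifting property gives
$$Z:=(V\setminus U)_{\le v}=(V\setminus U)_{\le vs}.$$
By (2), $H_{i-1}(C(Z))\cong H_i(C(U_{\le v}))\ne0$. In particular $V\ne U$. In the exact sequence
$$H_i(C(U_{\le vs}))\to H_{i-1}(C(Z))\to H_{i-1}(C(V_{\le vs})),$$
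the first term vanishes by minimality of $v$. Hence $h^{i-1}(V,vs)\ne0$, and $\operatorname{pd}R_{\pi_sA}\ge i-1$. ∎

## 5. Universality

We first realize an independence complex by permutations that satisfy rank bounds and avoid two forbidden regions. Avoidance imposes lower bounds on ranks, which an ASM cannot express. We simulate it in homology by adding two corner points. Finally we amplify the resulting homology until it determines depth or regularity.

### 5.1. Encoding a bipartite graph

Let $G$ be a bipartite graph with nonempty parts $\{x_1,\dots,x_a\}$ and $\{y_1,\dots,y_b\}$. Put
$$n=2a+2b,\qquad \alpha_s=b+2s-1,\qquad \beta_t=a+2t-1.$$
Assign two rows and two columns to each vertex:

- $x_s$ gets rows $\alpha_s,\alpha_s+1$ and columns $s,\ a+2b+s$;
- $y_t$ gets rows $t,\ b+2a+t$ and columns $\beta_t,\beta_t+1$.

Every row and column is assigned once. For a vertex set $T$, define $w_T\in S_n$ by placing two points in the rows and columns of each vertex. Place them in increasing position if the vertex lies in $T$, and in decreasing position otherwise.

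Put $v=w_\varnothing$ and $u=w_{V(G)}$. Each exchange involves adjacent rows or adjacent columns, so
$$\ell(w_T)=\ell(v)-|T|,\qquad r_{w_T}=r_v+\sum_{g\in T}\mathbf 1_{J_g},\tag{6}$$
where
$$J_{x_s}=\{\alpha_s\}\times[s,a+2b+s),\qquad J_{y_t}=[t,b+2a+t)\times\{\beta_t\}.$$
Segments from the same part are disjoint, and $J_{x_s}\cap J_{y_t}=\{(\alpha_s,\beta_t)\}$. Each segment has a node lying on no other. Hence $w_T\le w_{T'}$ exactly when $T\supseteq T'$.

Define two sets of positions:

- $\mu$ consists of those weakly northeast of some $(t,\beta_t+2)$ or $(\alpha_s-1,a+2b+s)$;
- $\nu$ consists of those weakly southwest of some $(b+2a+t,\beta_t-1)$ or $(\alpha_s+2,s)$.

**Lemma 5.1.** The permutations $w\ge u$ with no point in $\mu\cup\nu$ are exactly the $w_T$. They form the Bruhat interval $[u,v]$.

*Proof.* Every $w_T$ has these properties. Conversely, avoidance of $\mu$ gives $w(t)\le\beta_t+1$ for $t\le b$. So the first $t-1$ rows have their points in columns at most $\beta_t-1$. Since
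$$r_w(t,\beta_t-1)\le r_u(t,\beta_t-1)=t-1,$$
we get $w(t)\in\{\beta_t,\beta_t+1\}$.

Transposition and rotation by $180^\circ$ preserve Bruhat order and the form of the construction. They give the corresponding statements for the last $b$ rows, the first $a$ columns and the last $a$ columns. Thus $w=w_T$ for some $T$. The last assertion holds because avoiding $\mu\cup\nu$ is a downward closed condition. ∎

Define an ASM $B_G$, using Lemma 2.1, by the conditions
$$r_w\le r_u,\qquad r_w(\alpha_s,\beta_t)\le r_u(\alpha_s,\beta_t)-1\quad\text{for each edge }x_sy_t.$$
By (6) and Lemma 5.1,
$$\{w\in U_{B_G}:w\text{ avoids }\mu\cup\nu\}=\{w_T:T\in\operatorname{Ind}G\}.\tag{7}$$

### 5.2. Simulating forbidden regions

In this subsection, index the rows and columns of $S_{n+2}$ by $0,\dots,n+1$. For $z\in S_n$, let $\hat z$ consist of the points of $z$ and the two corners $(0,n+1)$ and $(n+1,0)$. The interior nodes for $S_{n+2}$ are $[0,n]^2$, and $r_{\hat z}=r_z$ on them.

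**Proposition 5.2.** Let $B$ be an $n\times n$ ASM. Let $\mu$ and $\nu$ be sets of positions closed toward the northeast and southwest respectively. Suppose that
$$Y=\{z\in U_B:z\text{ avoids }\mu\cup\nu\}$$
is nonempty. One can construct in polynomial time an ASM $D$ of size $n+2$ such that $\hat z\in U_D$ if and only if $z\in U_B$, and for such $z$,
$$h^i(U_D,\hat z)=\dim H_i\bigl(C(\hat Y_{\le\hat z})\bigr).$$

*Proof.* For a position $q=(i,j)$, put
$$N_q=[0,i)\times[j,n],\qquad N'_q=[i,n]\times[0,j).$$
These are the nodes raised by exchanging $q$ with the northeast and southwest corner respectively. Let
$$N_\mu=\bigcup_{q\in\mu}N_q,\qquad N'_\nu=\bigcup_{q\in\nu}N'_q.$$

Since a permutation avoids $\mu$ and $\nu$, these sets lie strictly above and strictly below the diagonal respectively. So do $N_\mu$ and $N'_\nu$, which are therefore disjoint. An element of $Y$ has rank function $\min(i,j)$ on $N_\mu\cup N'_\nu$, and hence so does $B$.

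Define $D$ by
$$r_w\le r_B+\mathbf 1_{N_\mu\cup N'_\nu}\quad\text{on }[0,n]^2.$$
Since $r_z(i,j)\le\min(i,j)$, we have $\hat z\in U_D$ exactly when $z\in U_B$. Let $M$ be the set of elements of $U_D$ that lack at least one of the two corners.

*Claim.* For $z\in U_B$, the poset $M_{\le\hat z}$ is empty if $z\in Y$ and contractible otherwise.

Call a point $q=(i,j)$ of $z$ *NE-extreme* if no other point of $z$ lies northeast of it. Exchanging it with the northeast corner gives a permutation $z^q$ with rank function $r_z+\mathbf 1_{N_q}$.

On $N_q$, the function $r_z$ equals the row index, so it equals $r_B$. Thus $z^q\in U_D$ exactly when $N_q\subseteq N_\mu\cup N'_\nu$. Extremality gives $j\ge i$, so testing the node $(i-1,j)$ shows that
$$z^q\in U_D\iff q\in\mu.$$
Symmetrically, a SW-extreme point $q$ gives a permutation $z_q$, and $z_q\in U_D$ exactly when $q\in\nu$.

Next we show that any $w\le\hat z$ lacking the northeast corner lies below some $z^q$. Take a saturated chain down from $\hat z$ to $w$, and consider the first step that moves this corner. It exchanges the corner with a point $q'$ of some $w'\le\hat z$. The rectangle of this exchange is empty, so $r_w(i,j)\ge i+1$ for all $(i,j)\in N_{q'}$.

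The closed quadrant northeast of $q'$ contains two points of $w'$. Since $w'\le\hat z$, it contains at least two points of $\hat z$. It therefore contains a point of $z$, and hence a NE-extreme point $q$. Then $N_q\subseteq N_{q'}$, which gives $w\le z^q$. The southwest corner is treated in the same way.

It follows that $M_{\le\hat z}$ is the union of the posets $(U_D)_{\le z^q}$ for NE-extreme $q\in\mu$ and the posets $(U_D)_{\le z_q}$ for SW-extreme $q\in\nu$. This family is empty exactly when $z\in Y$.

Consider a nonempty subfamily. List its NE-extreme points as $(i_1,j_1),\dots,(i_l,j_l)$, increasing in both coordinates. Replace these points and the northeast corner by
$$(0,j_1),\ (i_1,j_2),\ \dots,\ (i_{l-1},j_l),\ (i_l,n+1).$$
This raises the rank function by one on the union of their sets $N_q$. Do the same with the SW-extreme points. Because $N_\mu\cap N'_\nu=\varnothing$, the resulting rank function is the pointwise maximum of those of the chosen $z^q$ and $z_q$. The resulting permutation lies in $U_D$, so it is the greatest element of the intersection of the subfamily. The nerve lemma proves the claim.

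By the claim, $U'=U_D\setminus\hat Y$ is the filter generated by $M$, and Lemma 2.2 applies to $M\subseteq U'$. By Lemma 2.3, $C(U'_{\le\hat z})$ is acyclic. The exact sequence
$$0\to C(\hat Y_{\le\hat z})\to C((U_D)_{\le\hat z})\to C(U'_{\le\hat z})\to0$$
completes the proof. ∎

### 5.3. Arbitrary homology at the longest permutation

We return to the usual indexing, and write $w_0$ for the longest permutation.

**Proposition 5.3.** Let $d=\dim\Delta$. One can construct in polynomial time an ASM $D$ of size $N>d+2$ and an integer $0\le c\le\binom N2$ such that, over every field:

1. $h^{c-j}(U_D,w_0)=\dim\tilde H^j(\Delta)$ for all $j$;
2. if $w(1)=N$, $w(N)=1$ and $j\le d$, then $h^{c-j}(U_D,w)\le\dim\tilde H^j(\Delta)$.

*Proof.* Put $m=d+4$. Form $G$ from $G_\Delta$ by replacing each vertex with $m$ nonadjacent copies having the same neighbours.

While another copy remains, the link of a copy in the independence complex is a cone, so deleting it is a homotopy equivalence. Hence $\operatorname{Ind}G\simeq\Sigma\Delta$ by (3). Moreover,
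$$\operatorname{Ind}(G-Z)\hookrightarrow\operatorname{Ind}G\tag{8}$$
is a homotopy equivalence whenever $Z$ contains fewer than $m$ copies of each vertex.

Apply Proposition 5.2 to $B_G,\mu,\nu$, and put $c=\ell(\hat v)-2$. The interval $[\hat u,\hat v]$ is Boolean. Incidence numbers on a Boolean lattice are unique up to changing signs of basis vectors. So by (7), for $z\in U_{B_G}$, we may identify $C(\hat Y_{\le\hat z})$ with a subcomplex $K_z$ of the augmented cochain complex of $\operatorname{Ind}G$. It is spanned by the independent sets $T$ with $w_T\le z$. Placing $T$ in degree $|T|$, we have
$$h^{c-j}(U_D,\hat z)=\dim H^{j+2}(K_z).$$
If every independent set occurs, this is $\dim\tilde H^{j+1}(\operatorname{Ind}G)=\dim\tilde H^j(\Delta)$. This proves part 1.

In general, (6) shows that $w_T\le z$ is equivalent to
$$\#\{g\in T:p\in J_g\}\ge r_z(p)-r_v(p)\quad\text{for every node }p.$$
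Each node lies on at most one segment from each part of $G$. So these inequalities say that $T$ meets every member of some family $\mathcal F$ of vertex sets, each containing at most one vertex from each part. An unsatisfiable inequality contributes the empty set as a member.

If $\mathcal F=\varnothing$, every independent set occurs and part 2 holds. Otherwise, $K_z$ is the cochain complex of $\operatorname{Ind}G$ relative to $\bigcup_{F\in\mathcal F}\operatorname{Ind}(G-F)$. Its Mayer–Vietoris spectral sequence is
$$E_1^{p,t}=\bigoplus_{\mathcal F'\subseteq\mathcal F,\ |\mathcal F'|=p}\tilde H^{t-1}\Bigl(\operatorname{Ind}\bigl(G-\textstyle\bigcup\mathcal F'\bigr)\Bigr)\ \Longrightarrow\ H^{p+t}(K_z),\qquad p,t\ge0.$$
By (8), in columns $p\le m-1$ each row is $\tilde H^{t-1}(\operatorname{Ind}G)$ tensored with the augmented cochain complex of the simplex on $\mathcal F$. That complex is exact. Hence $E_2^{p,t}=0$ for $p\le m-2$, and $H^s(K_z)=0$ for $s\le m-2=d+2$. This proves part 2. ∎

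### 5.4. Proof of Theorem 3

Take $D,N,c$ from Proposition 5.3 and put $W=N^2$.

**Regularity.** Let $A'=e_W\oplus D$, where $e_W$ is the identity of size $W$. By (5), the only nonzero numbers for $A'$ are among
$$h^i(U_{A'},e_W\oplus z)=h^i(U_D,z).$$
Let $L(z)$ be the greatest length of an increasing subsequence of $z$. By (1),
$$\operatorname{raj}(e_W\oplus z)=\operatorname{raj}(z)+W(N-L(z)).$$

Put $c_2=\binom N2+W(N-1)-c$. In the regularity formula of Theorem 1, $z=w_0$ contributes exactly the numbers $c_2+j$ with $\tilde H^j(\Delta)\ne0$. Every other $z$ has $L(z)\ge2$, so it contributes at most $\binom N2+W(N-2)<c_2$. This proves both assertions about regularity.

**Depth.** Define an ASM $A$ of size $N+2W$ by
$$r_w(W+i,W+j)\le r_D(i,j)\qquad(1\le i,j\le N-1).$$

Given $w\in U_A$, add together its first $W+1$ rows, and also its last $W+1$ rows. Do the same for columns. This produces a nonnegative $N\times N$ matrix. Since $r_D(1,N-1)\le1$ and $r_D(N-1,1)\le1$, its $(1,N)$ and $(N,1)$ entries are at least $W$. Subtracting $W$ from both leaves a permutation $\rho(w)\in U_D$, with
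$$r_{\rho(w)}(i,j)=r_w(W+i,W+j)\qquad(1\le i,j\le N-1).$$

The fibre of $\rho$ over $z\in U_D$ is a parabolic double coset. Let $\iota(z)$ be its least element. Neither $\iota(z)$ nor its inverse has a descent inside a merged block. Its essential set therefore consists of nodes $(W+i,W+j)$ as above. Since the essential set determines which permutations lie above it [F],
$$\iota(z)\le w\iff z\le\rho(w).$$
So Lemma 2.2 applies to $M=\iota(U_D)\cong U_D$. The only nonzero numbers for $A$ are among
$$h^{i+\ell(\iota(z))-\ell(z)}(U_A,\iota(z))=h^i(U_D,z).$$

The inversions of $\iota(z)$ are the pairs of points in strictly northeast–southwest position in the merged matrix. Let $\varepsilon(z)$ count how many of the equalities $z(1)=N$ and $z(N)=1$ hold. Then
$$\ell(\iota(z))-\ell(z)=W^2+2W(N-2)+W\varepsilon(z).$$

Put $c'=c+W^2+2W(N-1)$, and consider the formula for projective dimension in Theorem 1. A permutation with $\varepsilon(z)\le1$ contributes at most $c'-c-W+\binom N2<c'-d$. By Proposition 5.3, for $j\le d$, the value $c'-j$ is contributed by some $z$ with $\varepsilon(z)=2$ exactly when $\tilde H^j(\Delta)\ne0$.

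Both assertions about depth follow, with $c_1=(N+2W)^2-c'$. ∎

*Proof of Corollary 4.* Choose $g>\max f$. For depth, triangulate the wedge of $S^g$ with the Moore spaces $M(\mathbb Z/p,g-f(p))$ over the primes with $f(p)>0$. For regularity, use $M(\mathbb Z/p,g+f(p)-1)$ instead. Apply Theorem 3. ∎

## 6. Proof of Theorem 5

### 6.1. Depth and regularity

Each $h^i(U_A,v)$ is determined by ranks of boundary matrices of an order complex. These matrices have size $2^{\operatorname{poly}(n)}$, and their entries are computable in polynomial time. Rank over the prime field can be computed in space polylogarithmic in the matrix size [Mu]. By Theorem 1, both problems lie in PSPACE.

For hardness we use a theorem of Gopalan, Kolaitis, Maneva and Papadimitriou [GKMP, Lemma 3.6]. The *solution graph* of a 3-CNF formula joins two satisfying assignments when they differ in one variable. Deciding whether it has more than one component is PSPACE-complete.

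We may assume that the formula has $s\ge3$ variables, has at least one clause, and has no tautological clause. The consistent sets of literals form a simplicial sphere $O$ of dimension $s-1$. Let $L\subseteq O$ consist of the faces disjoint from some clause.

The facets and codimension-one faces of $O$ outside $L$ are the vertices and edges of the solution graph. Hence $|O|\setminus|L|$ has the same number of components as that graph. By Alexander duality, the graph has more than one component exactly when
$$\tilde H^{s-2}(L)\ne0\quad\text{and}\quad\tilde H^j(L)=0\text{ for }j>s-2.\tag{9}$$

The complex $L$ may have exponentially many facets, so we replace it. Let $H$ be the graph whose vertices are the literals, the clauses and one extra vertex $*$. Join each literal to its negation, and join each clause to its literals and to $*$.

The complex $\operatorname{Ind}H$ is covered by the star of $*$ and the union of the stars of the clauses. Both are contractible by (∗), and they intersect in $L$. Thus $\operatorname{Ind}H\simeq\Sigma L$.

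For a graph on $q$ vertices, the facets of the Alexander dual of its independence complex are the complements of its edges. Passing to this dual replaces homological degree $j$ by $q-3-j$. This way of obtaining a short list of facets is also used in [AS]. Put
$$\Delta_1=(\operatorname{Ind}H)^\vee,\qquad \Delta_2=(\operatorname{Ind}G_{\Delta_1})^\vee.$$
Both facet lists are computable in polynomial time. Up to known shifts, $\Delta_1$ has the Betti numbers of $L$ in reverse order. By (3), $\Delta_2$ has them in the original order.

So (9) says that the lowest nonzero cohomology of $\Delta_1$ lies in a specified degree. Equivalently, the highest nonzero cohomology of $\Delta_2$ lies in a specified degree. If that degree is outside $[0,\dim\Delta_i]$, the answer is no. Otherwise Theorem 3 converts the first condition into an equation $\operatorname{depth}R_A=t$, and the second into an equation $\operatorname{reg}R_{A'}=t'$. This proves part 1.

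### 6.2. Codimension

A permutation $w\in U_A$ with $\ell(w)\le t$ is a certificate, so the problem is in NP. We reduce from vertex cover, through a red–blue box covering problem of the kind studied in [BCD].

Let $G$ be a graph on $\{1,\dots,s\}$ with vertex cover number $\tau$. In the plane, with matrix coordinates, define $3s$ *standard rectangles*:
$$H_x=[10x-1,10x+1]\times[0,10s+10],\qquad V_x=H_x^{\mathsf T},\qquad Q_x=[10x-4,10x+4]^2.$$

The *blue points* are $(10x,10y)$ for each edge with $x<y$, together with $p_x=(10x,10x+3)$ and $p'_x=(10x+3,10x)$ for each vertex $x$.

The *red points* are $(10x+5,10y+5)$, $(10x+2,10y+5)$ and $(10x+5,10y+2)$ for all $1\le x,y\le s$. No standard rectangle contains a red point.

We use two observations.

**(a)** *The least number of standard rectangles covering the blue points is $s+\tau$.*

Covering $p_x$ and $p'_x$ takes at least one of $H_x,V_x,Q_x$, and at least two if $H_x$ or $V_x$ is used. The point $(10x,10y)$ lies only in $H_x$ and $V_y$. This gives the lower bound. For equality, use $H_x,V_x$ for the vertices of a minimum cover and $Q_x$ for the others.

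**(b)** *If the bounding box of a set of blue points contains no red point, then the set lies in a standard rectangle.*

Associate to each blue point its nearest point of $(10\mathbb Z)^2$. Because of the red points of the first kind, any two of these grid points share a row or column. So they all lie in one row or all lie in one column.

Suppose they lie in row $10x$. If $p'_x$ is absent, the set lies in $H_x$. If $p'_x$ is present, the red points of the second kind exclude every edge point, and the set lies in $Q_x$. The column case uses the red points of the third kind.

Now take the northwest and southeast corners of all standard rectangles, together with $4s+1$ copies of each red point. Perturb these points by less than $1/10$ so that no two share a coordinate. They form a permutation $u$, and each blue point determines a node. Define $A$ by
$$r_w\le r_u,\qquad r_w(p)\le r_u(p)-1\quad\text{for each blue point }p.$$
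We claim that
$$\operatorname{codim}X_A=\ell(u)+s+\tau.\tag{10}$$

No standard rectangle contains a red point or any corner of another standard rectangle. So, for any chosen standard rectangles, we may successively replace their two points by their other two corners. Each replacement is an upward Bruhat cover and lowers the rank function inside the rectangle. By (a), this gives the upper bound in (10).

Conversely, suppose that $w\in U_A$ has length $\ell(u)+l$ with $l\le2s$. Choose a saturated chain from $u$ to $w$. It moves at most $4s$ points, so some copy of every red point is never moved.

Each step of the chain has an empty rectangle. Red and blue coordinates differ by at least one. So the bounding box of the blue points in this rectangle contains no red point, since otherwise the unmoved copy would lie inside the rectangle. Every blue point lies in one of the $l$ rectangles, because its rank has dropped. By (b) and (a), $l\ge s+\tau$. This proves (10) and part 2.

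### 6.3. Degree

Let $A$ have size $n$ and codimension $c$. By Section 4, the top-dimensional components of $X_{e_K\oplus A}$ are the $X_{e_K\oplus w}$ with $w\in U_A$ and $\ell(w)=c$.

The degree of $X_w$ is the Schubert polynomial specialization $\mathfrak S_w(1,\dots,1)$ [KM]. Macdonald's reduced word identity [M, (6.11)] therefore gives
$$\deg X_{e_K\oplus A}=\frac1{c!}\sum_{\substack{w\in U_A\\ \ell(w)=c}}\ \sum_{(a_1,\dots,a_c)\in\operatorname{Red}(w)}(a_1+K)\cdots(a_c+K).$$
This is a polynomial in $K$ of degree exactly $c\le\binom n2$. Its values at $K=0,\dots,\binom n2$ determine $c$ by interpolation. Part 3 now follows from part 2. ∎
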